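\documentclass[12pt]{amsart}

\usepackage[colorlinks=true]{hyperref}
\usepackage{amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\newcommand{\B}{\mathrm{B}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\mA}{\mathrm{A}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\piA}{\pi^{\A^1}}
\newcommand{\ct}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
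\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\makeatletter
\newcommand{\proofstep}[1]{%
  \par
  \addvspace{\medskipamount}
  \textit{#1\@addpunct{.}}\enspace\ignorespaces
}
\makeatother

\begin{document}
\title{Semisimple groups as products of motivic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that over a perfect field which is not formally real, a split simply-connected almost simple group with Coxeter number $h$ becomes $\A^1$-equivalent to a product of punctured affine spaces once $(h-1)!$ is inverted. At any prime $p$ not dividing the order of the Weyl group we split the group into factors indexed by the residues of the fundamental degrees modulo $p-1$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a split simply-connected almost simple group with Weyl group $W$. Let $d_1\leq\dots\leq d_r$ be the degrees of the fundamental invariants of $W$, so that $h=d_r$ is the Coxeter number. By theorems of Serre \cite{Ser} and Kumpel \cite{Kum}, the Lie group $G(\C)$ is $p$-locally the product of the spheres $S^{2d_j-1}$ exactly when $p\geq h$. At smaller primes it still splits into pieces which collect the degrees congruent modulo $p-1$. This is due to Mimura--Nishida--Toda \cite{MNT} and Wilkerson \cite{Wil}, and it underlies most calculations of odd-primary homotopy groups of Lie groups.

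The group $G$ is defined over any field $k$, and $S^{2d-1}$ has the algebraic model
\[V_d=\A^d\smallsetminus 0.\]
One can therefore ask whether these splittings exist in the $\A^1$-homotopy category of Morel and Voevodsky. In type $\mA$ the question was answered by Asok, Fasel and Hopkins \cite[Section 5]{AFH}.

\begin{thm*}[Asok--Fasel--Hopkins]
Let $k$ be a field which is not formally real. After inverting $(n-1)!$, the group $\SL_n$ is $\A^1$-equivalent to $V_2\times\dots\times V_n$.
\end{thm*}

Their maps from spheres are given by Suslin matrices, a construction tied to the classical groups. For a group of arbitrary type the rational motive is known \cite{Big}, and Morel and Sawant \cite{MS} have computed the sheaf $\piA_1(G)$. To our knowledge the splitting problem has remained open for the exceptional groups. We solve it for all types (Theorem \ref{thm:regular}).

\begin{thm*}
Let $G$ be a split simply-connected almost simple group over a perfect field which is not formally real. There is a map
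\[V_{d_1}\times\dots\times V_{d_r}\rightarrow G\]
in the $\A^1$-homotopy category which induces isomorphisms on all $\A^1$-homotopy sheaves after inverting $(h-1)!$.
\end{thm*}

The set of inverted primes is optimal already over $\C$. As a consequence we determine all the rational $\A^1$-homotopy sheaves of $G$. For instance,
\[\piA_n(G)(k)\otimes\Q\cong\bigoplus_{j=1}^r \K_{n+1}(k)_\Q^{(d_j)},\]
a sum of eigenspaces of the Adams operations. We deduce the theorem from the following splitting (Theorem \ref{thm:splitting}), which also applies at many primes below $h$. For $\mathrm{E}_8$ it holds at every $p\geq 11$.

\begin{thm*}
Let $G$ be as above and let $p$ be a prime not dividing $|W|$. The $p$-localization of $G$ is a product of spaces $F_c$ indexed by $c\in\Z/(p-1)$. The Milnor $\cK$-cohomology of $F_c$ is free on the square-free monomials in generators of weights $d_j\equiv c$. If there is exactly one such degree $d_j$, then $F_c$ is the $p$-localization of $V_{d_j}$.
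\end{thm*}

The plan of the proof comes from topology. Following Sullivan \cite{Sul} and Clark--Ewing \cite{CE}, we construct Adams operations on $\B G$ from the normalizer of a maximal torus. Following Wilkerson \cite{Wil}, we then split $G$ by mapping telescopes. To carry this out one has to know the cohomology of $G$ and $\B G$ with coefficients in arbitrary strictly $\A^1$-invariant sheaves, which need not have transfers. We reduce this problem to a single family of coefficients, Milnor $\K$-theory modulo constants. For these coefficients the complex which Brylinski and Deligne \cite{BrD} attach to the Bruhat decomposition is a Koszul complex.

The prime $p$ is allowed to equal the characteristic of $k$. The method does not reach the primes dividing $|W|$, and we describe the factors with several generators only through their cohomology.

Section \ref{sect:cellular} contains the reduction of coefficients. In Section \ref{sect:classifying} we compute the cohomology of $\B G$ and construct the Adams operations. Section \ref{sect:groups} computes the cohomology of $G$. The splittings are proved in Section \ref{sect:splittings}.

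\section{Cohomology of cellular spaces}
\label{sect:cellular}

Throughout the paper $k$ is a perfect field which is not formally real, and $R\subset\Q$ is a subring containing $1/2$. A \emph{space} is a Nisnevich sheaf of homotopy types on smooth $k$-schemes. All cohomology is Nisnevich cohomology.

\subsection{Coefficients}

A \emph{coefficient sheaf} is a strictly $\A^1$-invariant sheaf of $R$-modules. For such a sheaf $M$ we denote by $M_{-n}$ its $n$-th contraction and put
\[M\ct{n}=M_{-n}(k),\qquad n\geq 0.\]
Let $\cK_n$ be the $n$-th unramified Milnor $\K$-theory sheaf tensored with $R$. We use the following results of Morel \cite[Theorems 3.37 and 6.13, Corollary 6.24, Lemma 7.33]{Mor}.

\begin{itemize}
\item Coefficient sheaves are closed under kernels, cokernels and direct sums. Contraction is exact and commutes with direct sums.

\item For a smooth scheme $Y$ one has
\begin{equation}
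\tilde{\mH}^i(Y_+\wedge S^a\wedge\G_m^{\wedge b},M)\cong\mH^{i-a}(Y,M_{-b}).
\label{eq:suspension}
\end{equation}

\item One has $(\cK_n)_{-m}=\cK_{n-m}$, which is zero for $m>n$, and
\begin{equation}
\Hom(\cK_n,M)\cong M\ct{n}.
\label{eq:free}
\end{equation}
\end{itemize}

For $n\geq 1$ Morel proves \eqref{eq:free} with Milnor--Witt $\K$-theory in place of Milnor $\K$-theory. The latter is the quotient of the former by the Hopf element $\eta$. Since $k$ is not formally real, a power of $2$ kills its Witt ring and hence kills $\eta$. So the two sheaves agree after tensoring with $R$.

Recall that $V_d$ is $\A^1$-equivalent to $S^{d-1}\wedge\G_m^{\wedge d}$. By \eqref{eq:suspension} its reduced cohomology is $M\ct{d}$, placed in degree $d-1$. We denote by $\iota_d\in\mH^{d-1}(V_d,\cK_d)$ the class corresponding to $1\in R$.

\subsection{Localization}

A map of spaces is an \emph{$R$-equivalence} if it induces an isomorphism on $\mH^\bullet(-,M)$ for every coefficient sheaf $M$. Every $\A^1$-equivalence is one. A pointed space is \emph{$R$-simple} if it is connected, all its homotopy sheaves $\pi_n$, $n\geq 1$, are coefficient sheaves, and $\pi_1$ acts trivially on them.

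\begin{lm}
\label{lm:whitehead}
If $Y\rightarrow Y'$ is an $R$-equivalence and $Z$ is $R$-simple, then $\Map(Y',Z)\rightarrow\Map(Y,Z)$ is an equivalence. In particular, $R$-simple spaces are $\A^1$-local, and an $R$-equivalence between $R$-simple spaces is an equivalence.
\end{lm}
\begin{proof}
The first claim holds for the Eilenberg--Mac Lane spaces $K(M,n)$, and the class of targets for which it holds is closed under homotopy limits. The space $Z$ is the limit of its Postnikov tower. As $Z$ is simple, the $n$-th stage is the fiber of a map from the previous stage to $K(\pi_nZ,n+1)$. The last claim follows from the Yoneda lemma.
\end{proof}

Suppose that the $\A^1$-localization of a pointed space $Z$ is connected and simple. Then there is a map $Z\rightarrow Z_R$ to an $R$-simple space which identifies $\pi_n(Z_R)$ with $\piA_n(Z)\otimes R$, see \cite[Theorem 4.3.9]{AFH}. It is the composite of an $\A^1$-equivalence and a map which on stalks is the usual localization of simple spaces. The second map is an isomorphism on homology sheaves with coefficients in $R$, so $Z\rightarrow Z_R$ is an $R$-equivalence. For $R=\Z_{(p)}$ we write $Z_{(p)}$.

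This applies to products of the spaces $V_d$ with $d\geq 2$, because $V_2$ is $\A^1$-equivalent to $\SL_2$ and the others are $\A^1$-simply connected.

\subsection{Reduction of coefficients}

Define
\[\cR_0=R,\qquad \cR_n=\cK_n/(k^\times\cdot\cK_{n-1}),\qquad \mA^{a,b}(Y)=\mH^a(Y,\cR_b).\]
The sheaves $\cR_n$ form a graded-commutative ring, so $\mA(Y)=\bigoplus\mA^{a,b}(Y)$ is a bigraded ring. Classes of bidegrees $(a,b)$ and $(a',b')$ commute up to the sign $(-1)^{aa'+bb'}$. Exactness of contraction gives $(\cR_n)_{-1}=\cR_{n-1}$. Hence $\cR_n\ct{m}$ is $R$ for $m=n$ and zero otherwise.

Let $E^\bullet$ be a cohomological $\delta$-functor on coefficient sheaves. We call it \emph{cellular} if it commutes with direct sums and for each $i$ there is an integer $n_i$ such that $E^i(M)=0$ whenever $M\ct{n}=0$ for all $n\leq n_i$.

\begin{prop}
\label{prop:reduction}
A morphism $\Phi\colon E_1^\bullet\rightarrow E_2^\bullet$ of cellular $\delta$-functors which is an isomorphism on every $\cR_n$ is an isomorphism.
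\end{prop}
\begin{proof}
Call a map of coefficient sheaves a \emph{weak isomorphism} if it becomes an isomorphism under all the functors $\ct{n}$. Its kernel and cokernel are then killed by these functors. So a cellular $\delta$-functor takes weak isomorphisms to isomorphisms.

\proofstep{Step 1.} The morphism $\Phi$ is an isomorphism on $\cR_n\otimes_R D$ for every $R$-module $D$.

For free $D$ this follows from compatibility with direct sums. In general choose a free resolution $0\rightarrow D_1\rightarrow D_0\rightarrow D\rightarrow 0$, and let $J$ be the image of $\cR_n\otimes D_1$ in $\cR_n\otimes D_0$. The map $\cR_n\otimes D_1\rightarrow J$ is a weak isomorphism. Now apply the five lemma to
\[0\rightarrow J\rightarrow\cR_n\otimes D_0\rightarrow\cR_n\otimes D\rightarrow 0.\]

\proofstep{Step 2.} The morphism $\Phi$ is an isomorphism on $M$ if $M\ct{m}=0$ for all $m\neq n$.

By \eqref{eq:free} there are no nonzero maps $\cK_{n-1}\rightarrow M$. Hence every map $\cK_n\rightarrow M$ factors through $\cR_n$, so that $\Hom(\cR_n,M)=M\ct{n}$. The evaluation map $\cR_n\otimes M\ct{n}\rightarrow M$ is a weak isomorphism, and Step 1 applies.

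\proofstep{Step 3.} The general case.

Let $M_{\leq n}\subset M$ be the sum of the images of all maps $\cK_m\rightarrow M$ with $m\leq n$. By \eqref{eq:free} we have $M_{\leq n}\ct{m}=M\ct{m}$ for $m\leq n$. By exactness $M_{\leq n}\ct{m}=0$ for $m>n$. Thus Step 2 applies to $M_{\leq n}/M_{\leq n-1}$, and by induction $\Phi$ is an isomorphism on each $M_{\leq n}$.

Finally, $(M/M_{\leq n})\ct{m}=0$ for $m\leq n$. So for a cellular $E^\bullet$ and a fixed $i$, the map $E^i(M_{\leq n})\rightarrow E^i(M)$ is an isomorphism when $n$ is large.
\end{proof}

A smooth scheme is \emph{cellular} if it has a finite filtration by open subschemes whose successive differences are disjoint unions of schemes $\A^l\times\G_m^s$. Cohomology of such schemes with arbitrary coefficients is studied in \cite{MS}. Vector bundles on the strata are trivial \cite{Swa}. So, by homotopy purity and \eqref{eq:suspension}, the cohomology with supports in a stratum of codimension $c$ is concentrated in degree $c$. There it is a finite sum of groups $M\ct{c+j}$ with $0\leq j\leq s$.

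It follows that $\mH^\bullet(Y,-)$ is a cellular $\delta$-functor for every cellular scheme $Y$. The same is true for a simplicial scheme with cellular terms, since finitely many terms of its spectral sequence contribute to each degree.

By \eqref{eq:free}, a class $y\in\mH^a(Y,\cK_b)$ on any space $Y$ defines a natural map $M\ct{b}\rightarrow\mH^a(Y,M)$. We say that finitely many classes $y_\alpha\in\mH^{a_\alpha}(Y,\cK_{b_\alpha})$ form a \emph{basis} of $Y$ if the map
\begin{equation}
\bigoplus_{a_\alpha=i}M\ct{b_\alpha}\rightarrow\mH^i(Y,M)
\label{eq:basis}
\end{equation}
is an isomorphism for all $i$ and $M$. In this case $\mH^\bullet(Y,\cK_\bullet)$ is free over $\K^M_\bullet(k)\otimes R$ on the $y_\alpha$. A map which pulls a basis back to a basis is an $R$-equivalence.

\begin{cor}
\label{cor:basis}
Let $Y$ be a cellular scheme. If the images of the classes $y_\alpha$ form an $R$-basis of $\mA(Y)$, then the $y_\alpha$ form a basis of $Y$.
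\end{cor}
\begin{proof}
The left side of \eqref{eq:basis} is exact in $M$, so it is a cellular $\delta$-functor with zero connecting maps. Its elements lift along surjections of sheaves, hence their images are killed by the connecting maps on the right. Thus \eqref{eq:basis} is a morphism of $\delta$-functors, and Proposition \ref{prop:reduction} applies.
\end{proof}

We also need three K\"unneth formulas. For a smooth scheme $Y$, formula \eqref{eq:suspension} gives
\[\mA(\G_m\times Y)=\mA(Y)\oplus\{t\}\mA(Y),\qquad \mA(V_d\times Y)=\mA(Y)\oplus\iota_d\mA(Y),\]
where $t$ is the coordinate on $\G_m$. In particular, the square-free monomials in the classes $\pr_j^*\iota_{d_j}$ form a basis of $\prod V_{d_j}$.

Next, let $Z$ be a cellular scheme whose strata are affine spaces. A stratum of codimension $c$ contributes a copy of $R$ in bidegree $(c,c)$, so the localization sequences of $Z$ break into split short exact sequences. Induction on the number of strata gives
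\begin{equation}
\mA(Z)=\CH^\bullet(Z)\otimes R,\qquad \mA(Y\times Z)=\mA(Y)\otimes_R\mA(Z).
\label{eq:kunneth}
\end{equation}

\section{$\cK$-cohomology of classifying spaces}
\label{sect:classifying}

From now on $G$ is a split simply-connected semisimple group of rank $r\geq 1$. We fix a split maximal torus $T$ with normalizer $N$ and character lattice $X$, and a Borel subgroup $B\supset T$ with unipotent radical $U$. In this section and the next we assume that $|W|$ is invertible in $R$.

We denote by $\B G$ the simplicial classifying space, which classifies Nisnevich locally trivial torsors. The group $G$ is $\A^1$-connected, since its points over local rings are generated by root subgroups. By \cite[Theorem 6.46]{Mor}, its $\A^1$-localization is the loop space of that of $\B G$. Hence $\B G$ is $\A^1$-simply connected and
\[G_R\cong\Omega(\B G)_R.\]

\subsection{Weyl invariants}

Let $S=\Sym(X\otimes R)$ and let $I\subset S$ be the ideal generated by the invariants of positive degree. We recall the following result of \cite{Dem}.

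\begin{prop}[Demazure]
\label{prop:demazure}
The ring $S^W$ is a polynomial ring on homogeneous elements $P_1,\dots,P_r$ of degrees $d_1,\dots,d_r$, and $S$ is a free graded $S^W$-module. First Chern classes of line bundles induce an isomorphism $S/I\cong\CH^\bullet(G/B)\otimes R$.
\end{prop}

The space $\B T$ is $\A^1$-equivalent to $(\P^\infty)^r$. So \eqref{eq:kunneth} gives $\mA(\B T)=S$, where the homogeneous part $S_d$ lies in bidegree $(d,d)$. Likewise $\mH^d(\B T,\cK_d)=S_d$ by Bloch's formula. Since $\B N$ is the homotopy quotient of $\B T$ by $W$ and $|W|$ is invertible, for every coefficient sheaf we have
\begin{equation}
\mH^\bullet(\B N,M)=\mH^\bullet(\B T,M)^W.
\label{eq:normalizer}
\end{equation}

\begin{prop}
\label{prop:normalizer}
The map $\B N\rightarrow\B G$ is an $R$-equivalence. In particular, restriction to $\B T$ identifies $\mH^d(\B G,\cK_d)$ with $S_d^W$.
\end{prop}
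\begin{proof}
The scheme $N$ is a disjoint union of tori, and $G$ is cellular by the Bruhat decomposition. By Proposition \ref{prop:reduction} and \eqref{eq:normalizer} it suffices to show that $\mA(\B G)\rightarrow S^W$ is an isomorphism.

Choose a homogeneous basis $\{e_\alpha\}$ of $S$ over $S^W$ containing $1$, and let $m_\alpha$ be the degree of $e_\alpha$. The map $\B T\rightarrow\B B$ is an $\A^1$-equivalence, so we may regard the $e_\alpha$ as classes on $\B B$. Let $\pi\colon\B B\rightarrow\B G$ be the projection. Multiplication by the $e_\alpha$ defines a morphism of complexes of sheaves over $\B G$
\[\bigoplus_\alpha\cR_{b-m_\alpha}[-m_\alpha]\rightarrow\mathrm{R}\pi_*\cR_b.\]
We can test whether it is a quasi-isomorphism after pulling back along the cover $\mathrm{Spec}\,k\rightarrow\B G$. The fiber of $\pi$ is the flag variety, because $G\rightarrow G/B$ is Zariski locally trivial. On sections over a smooth scheme $Y$ the pullback is therefore the map
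\[\bigoplus_\alpha\mA(Y)e_\alpha\rightarrow\mA(Y\times G/B).\]
This is an isomorphism by \eqref{eq:kunneth} and Proposition \ref{prop:demazure}.

We conclude that $S$ is free over $\mA(\B G)$ on the $e_\alpha$. As it is free over $S^W$ on the same elements, $\mA(\B G)\rightarrow S^W$ is an isomorphism.
\end{proof}

\subsection{Adams operations}

\begin{prop}
\label{prop:adams}
For every odd integer $q$ there is a pointed self-map $\psi^q$ of $(\B G)_R$ which acts on $\mH^d(\B G,\cK_d)$ by $q^d$ for all $d$.
\end{prop}
\begin{proof}
Let $\tilde W\subset N(k)$ be the Tits group, generated by the standard lifts of the simple reflections. It surjects onto $W$, and $\tilde W\cap T(k)$ is killed by $2$. As $q$ is odd, the formula
\[tn\mapsto t^qn,\qquad t\in T,\quad n\in\tilde W,\]
defines an endomorphism of $N$. The map $\B N\rightarrow(\B G)_R$ is an $R$-equivalence by Proposition \ref{prop:normalizer}. By Lemma \ref{lm:whitehead} the induced self-map of $\B N$ extends to a pointed self-map $\psi^q$ of $(\B G)_R$. Its action can be computed on $\B T$, where it multiplies $S_d$ by $q^d$.
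\end{proof}

\section{$\cK$-cohomology of semisimple groups}
\label{sect:groups}

By Proposition \ref{prop:normalizer} the invariant $P_j$ defines a pointed map $(\B G)_R\rightarrow K(\cK_{d_j},d_j)$. Taking loops, we get a class
\[x_j\in\mH^{d_j-1}(G_R,\cK_{d_j})=\mH^{d_j-1}(G,\cK_{d_j}).\]
By construction, for any two maps $f,g$ from a space to $G$ or $G_R$ we have
\begin{equation}
(f\cdot g)^*x_j=f^*x_j+g^*x_j,\qquad (\Omega\psi^q)^*x_j=q^{d_j}x_j.
\label{eq:primitive}
\end{equation}
For $J\subset\{1,\dots,r\}$ let $x_J$ be the product of the $x_j$, $j\in J$, in increasing order. This section is devoted to the following statement.

\begin{thm}
\label{thm:basis}
The $2^r$ classes $x_J$ form a basis of $G$.
\end{thm}

We first find the rank of $\mA(G)$ and then show that the $x_J$ are independent.

\subsection{The Bruhat complex}

The next computation adapts those of \cite{BrD} and \cite{EKLV} to the sheaves $\cR_b$. The complex which appears is a column of the initial page of the Brylinski--Deligne spectral sequence.

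\begin{prop}
\label{prop:rank}
The $R$-module $\mA(G)$ is free of rank $2^r$.
\end{prop}
\begin{proof}
Filter $G$ by the codimension of the cells $C_w=BwB$. A cell of codimension $c$ contributes only in degree $c$, so $\mA^{\bullet,b}(G)$ is the cohomology of a complex with terms
\[\bigoplus_{\mathrm{codim}\,C_w=c}\mH^0(C_w,\cR_{b-c}).\]
The sheaves $\cR_\bullet$ come from a quotient of the cycle module $\K^M_\bullet\otimes R$. So this is a subcomplex of Rost's complex \cite{Ros}, and its differential is given by tame symbols.

Fix representatives $\dot w\in N(k)$. For $\chi\in X$ define a unit on $C_w$ by
\[e_{w,\chi}(u\dot wb)=\chi(b),\qquad u\in U,\quad b\in B.\]
Up to a scalar, it is the only function on $C_w$ which is left $U$-invariant and has weight $\chi$ under right translation by $B$. The cell is the product of an affine space and $T$. Hence symbols in these units identify $\mH^0(C_w,\cR_i)$ with $\bigwedge^iX\otimes R$.

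Let $C_{w'}$ be a divisor in the closure of $C_w$. Schubert varieties are normal \cite[Theorem 3.2.2]{BK}, so $C_{w'}$ defines a valuation. Let $v_{w,w'}(\chi)$ be its value on $e_{w,\chi}$; this is linear in $\chi$. If $v_{w,w'}(\chi)=0$, then $e_{w,\chi}$ restricts to a nonzero constant multiple of $e_{w',\chi}$, and constants vanish in $\cR_1$. Choose a basis of $X$ in which all elements but the first lie in the kernel of $v_{w,w'}$. In this basis one sees that the tame symbol is contraction with $v_{w,w'}$.

On the other hand, $e_{w,\chi}$ is a rational section, on the Schubert variety $Z_w=\overline{C_w}/B$, of the line bundle attached to $\chi$. Up to an overall sign we therefore have
\[\chi\cdot[Z_w]=\sum_{w'}v_{w,w'}(\chi)[Z_{w'}]\]
in $\CH^\bullet(G/B)$. The classes $[Z_w]$ form a basis of the Chow ring. So the sum of our complexes over all $b$ is the Koszul complex $\bigwedge^\bullet X\otimes S/I$ of the $S$-module $S/I$, and its homology is $\Tor^S_\bullet(S/I,R)$.

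By Proposition \ref{prop:demazure} the ideal $I$ is generated by the regular sequence $P_1,\dots,P_r$, whose terms act by zero on $R$. Hence $\Tor^S_\bullet(S/I,R)\cong\bigwedge^\bullet R^r$.
\end{proof}

\subsection{The conjugation map}

Let $\lambda_1,\dots,\lambda_r$ be a basis of the cocharacter lattice. Denote by $t_1,\dots,t_r$ the corresponding coordinates on $T$ and by $\partial_1,\dots,\partial_r$ the corresponding derivations of $S$. The projection $G/T\rightarrow G/B$ is an $\A^1$-equivalence, so $\mA(G/T)=S/I$. Consider
\[\mu\colon T\times G/T\rightarrow G,\qquad\mu(t,gT)=gtg^{-1}.\]

\begin{lm}
\label{lm:conjugation}
In $\mA(T\times G/T)$ one has $\mu^*x_j=\pm\sum_i\{t_i\}\,\partial_iP_j$.
\end{lm}
\begin{proof}
The map $\mu$ is the pointwise product of the maps
\[\mu_i\colon\G_m\times G/T\rightarrow G,\qquad \mu_i(t_i,gT)=g\lambda_i(t_i)g^{-1}.\]
By \eqref{eq:primitive} it is enough to treat these separately. The map $\mu_i$ is constant on $1\times G/T$, so $\mu_i^*x_j=\{t_i\}y$ for some $y\in S/I$.

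Use $\mu_i$ as a transition function for the standard cover of $\P^1$. This gives a $G$-torsor $\mathcal{E}$ on $\P^1\times G/T$ whose classifying map factors through $\Sigma G\rightarrow\B G$. So the characteristic class $P_j(\mathcal{E})$ is, up to sign, the Mayer--Vietoris boundary of $\mu_i^*x_j$. That is,
\[P_j(\mathcal{E})=\pm\xi y,\]
where $\xi\in\CH^1(\P^1)$ is the class of a point.

The trivial $G$-torsor on $G/T$ is induced from the $T$-torsor $G\rightarrow G/T$, and $\mu_i$ is induced from the automorphism $\lambda_i(t_i)$ of this $T$-torsor. Hence $\mathcal{E}$ reduces to $T$, and the line bundle attached to $\chi\in X$ has first Chern class $\chi\pm\langle\chi,\lambda_i\rangle\xi$. Since $\xi^2=0$ and $P_j\in I$, we get
\[P_j(\mathcal{E})=\pm\xi\,\partial_iP_j.\]
Thus $y=\pm\partial_iP_j$, with a sign independent of $i$.
\end{proof}

\begin{lm}
\label{lm:jacobian}
The Jacobian $\det(\partial_iP_j)$ generates the top degree part of $S/I$.
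\end{lm}
\begin{proof}
Let $\Delta\in S$ be the product of the positive roots. Up to sign, its image in $S/I$ is the top Chern class of the tangent bundle of $G/B$, which has degree $|W|$. So $\Delta$ generates the top degree part.

The Jacobian is a nonzero anti-invariant of the same degree as $\Delta$. It therefore equals $a\Delta$ with $a\in\Q^\times$, and its image in $S/I$ shows that $a\in R$. Let $p$ be a prime which is not invertible in $R$. Then $p$ is odd and prime to $|W|$, so $W$ acts faithfully on $X/p$ and the reductions of the $P_j$ generate $(S/p)^W$. The extension $\F_p[P_1,\dots,P_r]\subset S/p$ is thus generically Galois, and its Jacobian is nonzero. Hence $p$ does not divide $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
By Lemma \ref{lm:conjugation},
\[\mu^*(x_1\cdots x_r)=\pm\{t_1,\dots,t_r\}\det(\partial_iP_j).\]
Let $\kappa$ be the residue field of a maximal ideal of $R$. By Lemma \ref{lm:jacobian} the product $x_1\cdots x_r$ is nonzero in $\mA(G)\otimes\kappa$.

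The $x_j$ commute up to sign. Moreover $x_j^2=0$, because $x_j$ has bidegree $(d_j-1,d_j)$ and $2$ is invertible. Suppose that $\sum a_Jx_J=0$ is a nontrivial relation in $\mA(G)\otimes\kappa$, and choose a minimal $J$ with $a_J\neq 0$. Multiplying by the complementary monomial gives $a_Jx_1\cdots x_r=0$, a contradiction.

So the $x_J$ are independent modulo every maximal ideal. By Proposition \ref{prop:rank} they form an $R$-basis of $\mA(G)$, and Corollary \ref{cor:basis} finishes the proof.
\end{proof}

\section{Product decompositions}
\label{sect:splittings}

\subsection{Splitting at a prime}

Let $p$ be a prime not dividing $|W|$ and take $R=\Z_{(p)}$. For $c\in\Z/(p-1)$ put
\[J_c=\{j\mid d_j\equiv c\bmod p-1\}.\]

\begin{thm}
\label{thm:splitting}
Let $G$ be a split simply-connected semisimple group over a perfect field which is not formally real. There are $\Z_{(p)}$-simple spaces $F_c$ and an equivalence
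\[G_{(p)}\cong\prod_{c\in\Z/(p-1)}F_c\]
with the following properties.
\begin{enumerate}
\item The classes $x_j$, $j\in J_c$, come from $F_c$, and the monomials $x_J$, $J\subset J_c$, form a basis of $F_c$.
\item Suppose $J_c$ is nonempty and let $d$ be the least of the $d_j$, $j\in J_c$. For each $j$ with $d_j=d$ there is a pointed map $f_j\colon V_d\rightarrow F_c$ with $f_j^*x_j=\iota_d$ and $f_j^*x_l=0$ for the other $l\in J_c$.
\item If $J_c=\{j\}$, then $F_c\cong(V_{d_j})_{(p)}$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose an odd integer $q$ which is a primitive root modulo $p$.

\proofstep{Step 1.} Construction of the factors.

For a degree $d$ of $W$, let $\phi_d$ be the self-map of the loop space $G_{(p)}$ given by the pointwise product of $\Omega\psi^q$ and the $(-q^d)$-th power map. By \eqref{eq:primitive},
\[\phi_d^*x_j=(q^{d_j}-q^d)x_j.\]
Let $\epsilon_c$ be the composite, in any order, of the maps $\phi_d$ for all degrees $d\not\equiv c$. Then $\epsilon_c^*x_j=0$ for $j\notin J_c$. For $j\in J_c$ each factor $q^{d_j}-q^d$ is prime to $p$, so $\epsilon_c^*$ multiplies $x_j$ by a unit. Define
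\[F_c=\mathrm{hocolim}\bigl(G_{(p)}\xrightarrow{\epsilon_c}G_{(p)}\xrightarrow{\epsilon_c}\cdots\bigr).\]
Homotopy sheaves commute with sequential colimits, so $F_c$ is $R$-simple.

By Theorem \ref{thm:basis}, the group $\mH^\bullet(G_{(p)},M)$ is a direct sum indexed by the subsets $J$. The map $\epsilon_c^*$ acts on the summand of $x_J$ by a unit if $J\subset J_c$ and by zero otherwise. The $\lim^1$ term in the Milnor sequence therefore vanishes. Restriction along the first inclusion $G_{(p)}\rightarrow F_c$ identifies $\mH^\bullet(F_c,M)$ with the sum of the summands with $J\subset J_c$. This proves (1).

\proofstep{Step 2.} The map $G_{(p)}\rightarrow\prod F_c$ is an equivalence.

The target is the telescope of the self-map $\prod\epsilon_c$ of $(G^{p-1})_{(p)}$. Apply Theorem \ref{thm:basis} to the group $G^{p-1}$ and repeat the argument of Step 1. We find that $\prod F_c$ has a basis consisting of the external products of the classes $x_{L_c}$, where $L_c\subset J_c$ for each $c$.

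Pulling back to $G_{(p)}$ sends such a product to $\pm x_L$, where $L=\bigcup L_c$. The sets $J_c$ partition $\{1,\dots,r\}$, so this matches the two bases. The map is thus an $R$-equivalence between $R$-simple spaces, and Lemma \ref{lm:whitehead} applies.

\proofstep{Step 3.} Maps from spheres.

If $\pi_n(F_c)$ is the first nonzero homotopy sheaf of $F_c$, the Hurewicz theorem on stalks gives
\[\tilde{\mH}^i(F_c,M)=0\quad\text{for }i<n,\qquad\tilde{\mH}^n(F_c,M)=\Hom(\pi_n(F_c),M).\]
The last group is nonzero for the coefficient sheaf $M=\pi_n(F_c)$.

On the other hand, all degrees are at least $2$. So by (1) the reduced cohomology of $F_c$ begins in degree $d-1$, where it is a sum of copies of $\Hom(\cK_d,M)$, one for each $x_j$ with $d_j=d$. Hence $n=d-1$, and by the Yoneda lemma the map
\[(x_j)\colon F_c\rightarrow\prod_{d_j=d}K(\cK_d,d-1)\]
is the first nontrivial Postnikov stage.

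Map $V_d$ to this product by $\iota_d$ in the $j$-th factor and by zero in the others. The obstructions to lifting this map to $F_c$ lie in the groups $\tilde{\mH}^{i+1}(V_d,\pi_i(F_c))$ with $i\geq d$, which vanish. Let $f_j$ be a lift. If $d_l>d$, then $f_j^*x_l=0$ for reasons of degree. This proves (2).

If $J_c=\{j\}$, then $f_j$ pulls the basis $1,x_j$ back to the basis $1,\iota_d$. So it is an $R$-equivalence, and (3) follows from Lemma \ref{lm:whitehead}.
\end{proof}

For the exceptional groups each $J_c$ has at most two elements. The table lists the pairs of degrees which share a factor, for all primes $p<h$ not dividing $|W|$. Every other degree $d$ splits off as a sphere $(V_d)_{(p)}$.

\begin{center}
\medskip
\begin{tabular}{c|c|l}
type & $p$ & pairs of degrees \\ \hline
$\mathrm{G}_2$ & $5$ & $(2,6)$ \\ \hline
$\mathrm{F}_4$ & $5$ & $(2,6)$, $(8,12)$ \\
$\mathrm{F}_4$, $\mathrm{E}_6$ & $7$ & $(2,8)$, $(6,12)$ \\
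$\mathrm{F}_4$, $\mathrm{E}_6$ & $11$ & $(2,12)$ \\ \hline
$\mathrm{E}_7$ & $11$ & $(2,12)$, $(8,18)$ \\
 & $13$ & $(2,14)$, $(6,18)$ \\
 & $17$ & $(2,18)$ \\ \hline
$\mathrm{E}_8$ & $11$ & $(2,12)$, $(8,18)$, $(14,24)$, $(20,30)$ \\
 & $13$ & $(2,14)$, $(8,20)$, $(12,24)$, $(18,30)$ \\
 & $17$ & $(2,18)$, $(8,24)$, $(14,30)$ \\
 & $19$ & $(2,20)$, $(12,30)$ \\
 & $23$ & $(2,24)$, $(8,30)$ \\
 & $29$ & $(2,30)$
\end{tabular}
\medskip
\end{center}

\subsection{Products of spheres}

\begin{thm}
\label{thm:regular}
Let $G$ be a split simply-connected almost simple group with Coxeter number $h$ over a perfect field which is not formally real. There is a pointed map
\[f\colon V_{d_1}\times\dots\times V_{d_r}\rightarrow G\]
in the $\A^1$-homotopy category which induces an isomorphism on $\piA_n\otimes\Z[1/(h-1)!]$ for all $n\geq 1$.
\end{thm}
\begin{proof}
If $h$ is prime, then $G=\SL_h$ and this is the theorem of Asok--Fasel--Hopkins quoted in the introduction. Assume that $h$ is composite and put $R=\Z[1/(h-1)!]$. Every prime factor of $|W|=d_1\cdots d_r$ is less than $h$, so Sections \ref{sect:classifying} and \ref{sect:groups} apply to $R$. We choose the $P_j$ over $R$ and use the same invariants over its localizations.

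Fix a degree $d$, of multiplicity $s$. By \cite[Theorem 6.13]{Mor}, pointed $\A^1$-homotopy classes of maps $V_d\rightarrow G$ form the abelian group
\[\Gamma=\piA_{d-1}(G)_{-d}(k),\]
and those of maps $V_d\rightarrow G_{(p)}$ form the group $\Gamma\otimes\Z_{(p)}$. Pulling back the classes $x_j$ with $d_j=d$ gives a homomorphism
\[\Gamma\otimes R\rightarrow\mH^{d-1}(V_d,\cK_d)^{\oplus s}=R^s.\]

We claim that it is surjective. The maximal ideals of $R$ are generated by the primes $p\geq h$. For such $p$, any two degrees differ by at most $h-2<p-1$, so congruent degrees are equal. In particular $d$ is the least degree in its residue class. Composing the maps of Theorem \ref{thm:splitting}(2) with the inclusion of the factor $F_c$ into $G_{(p)}$, we see that the homomorphism is surjective after localizing at $p$. This proves the claim.

Clearing denominators, we obtain for each $j$ a pointed map $g_j\colon V_{d_j}\rightarrow G$ such that $g_j^*x_j=u_j\iota_{d_j}$ with $u_j\in R^\times$, and $g_j^*x_l=0$ for the other $l$ with $d_l=d_j$. If $d_l\neq d_j$, then $g_j^*x_l=0$ as well, since the reduced cohomology of $V_{d_j}$ lies in a single degree.

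Let $f$ be the pointwise product of the maps $g_j\circ\pr_j$. By \eqref{eq:primitive},
\[f^*x_j=u_j\,\pr_j^*\iota_{d_j}.\]
Hence $f$ pulls the basis of Theorem \ref{thm:basis} back to a basis of $\prod V_{d_j}$. So $f$ is an $R$-equivalence, and by Lemma \ref{lm:whitehead} it induces an equivalence of $R$-localizations.
\end{proof}

\begin{remark}
Over $k=\C$ no prime $p<h$ can be left uninverted. Indeed, the singular cohomology $\mH^n(Y(\C),\F_p)$ is represented by an $\A^1$-local complex of sheaves of $\F_p$-vector spaces which is bounded below. So complex realization takes $\Z_{(p)}$-equivalences to mod $p$ cohomology equivalences, and the bound of \cite{Ser}, \cite{Kum} applies.

The assumption on the field is needed too. If $G$ is not of symplectic type, then $\piA_1(G)$ is the Milnor $\K_2$-sheaf \cite{MS}, whereas $\piA_1(\prod V_{d_j})$ is the Milnor--Witt $\K_2$-sheaf. The sections over $k$ of their second contractions are $\Z$ and the Grothendieck--Witt group of $k$. For formally real $k$ these groups have different ranks.
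\end{remark}

\subsection{Rational homotopy sheaves}

Let $\cH^i(\Q(d))$ denote the sheaf associated with motivic cohomology of degree $i$ and weight $d$. Asok, Fasel and Hopkins \cite[Section 5]{AFH} show that over a field which is not formally real the fundamental class $V_d\rightarrow K(\Z(d),2d-1)$ is a rational $\A^1$-equivalence. Combining this with Theorem \ref{thm:regular}, we obtain the following.

\begin{cor}
Under the assumptions of Theorem \ref{thm:regular}, for every $n\geq 1$ there is an isomorphism of sheaves
\[\piA_n(G)\otimes\Q\cong\bigoplus_{j=1}^r\cH^{2d_j-1-n}(\Q(d_j)).\]
\end{cor}

Taking sections over $k$ and using $\mH^{2d-m}(k,\Q(d))\cong\K_m(k)_\Q^{(d)}$ gives the formula in the introduction.

\end{document}
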